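\documentclass[12pt]{amsart}
\usepackage{amssymb,times}

\parskip=\medskipamount

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cp}{\mathbb{C}^+}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Monotone convolution and the Schwarz--Pick lemma]{Limit theorems for monotone convolution and the Schwarz--Pick lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L53; Secondary 30C80, 30D05, 46L54, 60F05}

\begin{document}

\begin{abstract}
Anshelevich and Williams added monotone convolution to the Bercovici--Pata correspondence between classical, free, and Boolean limit theorems. We give a short proof of their theorem, including its version for positive measures of total mass at most one. Both implications come from the Schwarz--Pick lemma. No operator semigroups, truncations, or tightness arguments are needed. The fact that a monotone convolution semigroup is determined by its value at time one, on which the original proof relies, comes out of the argument.
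\end{abstract}

\maketitle

\section{Introduction}

The limit theorem considered here is at bottom a statement about iteration of analytic functions, and we begin with that statement. Let $\Cp$ be the open upper half-plane and $\cP$ the set of analytic functions $f : \Cp \to \Cp \cup \R$. Put
\[
\lambda(f) = \inf_{z \in \Cp} \frac{\im f(z)}{\im z}, \qquad \cF = \{ f \in \cP : \lambda(f) \geq 1 \}.
\]
Functions in $\cF$ can be composed, and we write $f^{\circ k}$ for the $k$-th iterate of $f$. Every $\Phi \in \cP$ \emph{generates} a composition semigroup $\{F_t : t \geq 0\} \subset \cF$ through the equation $\partial_t F_t = \Phi(F_t)$, $F_0 = \id$ (Section~\ref{Sec:Semigroups}). Unless we say otherwise, convergence of functions means uniform convergence on compact subsets of $\Cp$.

\begin{theorem}
\label{Thm:Functions}
Let $\Phi \in \cP$ generate $\{F_t\}$. Let $g_n \in \cF$, and let $k_n \to \infty$ be positive integers with $\lambda(g_n)^{k_n} \to \lambda(F_1)$. Then
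\[
g_n^{\circ k_n} \to F_1 \quad \text{if and only if} \quad k_n (g_n - \id) \to \Phi.
\]
\end{theorem}

The case of main interest is $\lambda(g_n) = \lambda(F_1) = 1$. It is Corollary~1.2 of \cite{AW14}, where it is deduced from a theorem about measures. We proceed in the opposite order.

The theorem about measures has its origin in the work of Bercovici and Pata \cite{BP99}. They found that the powers of a sequence of probability measures under the classical convolution $\ast$, the free convolution $\boxplus$, and the Boolean convolution $\uplus$ converge or diverge together, and that the three limits have the same L\'evy--Khintchine parameters. The monotone convolution $\rhd$ of Muraki \cite{Mur00} (see also \cite{Fra09}) corresponds to composition of functions, so it has no linearizing transform and falls outside their method. Anshelevich and Williams \cite[Theorem~1.3]{AW14} showed that it nevertheless obeys the same criterion. The limit laws in the statement are recalled in Section~\ref{Sec:Prelim}.

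\begin{theorem}
\label{Thm:Main}
Let $\gamma \in \R$, let $\sigma$ be a finite positive Borel measure on $\R$, let $\mu_n$ be probability measures on $\R$, and let $k_1 < k_2 < \cdots$ be positive integers. Each of the following conditions implies all the others.
\begin{enumerate}
\item[(a)] $\mu_n^{\ast k_n} \to \nu_\ast^{\gamma,\sigma}$ weakly.
\item[(b)] $\mu_n^{\boxplus k_n} \to \nu_\boxplus^{\gamma,\sigma}$ weakly.
\item[(c)] $\mu_n^{\uplus k_n} \to \nu_\uplus^{\gamma,\sigma}$ weakly.
\item[(d)] $\mu_n^{\rhd k_n} \to \nu_\rhd^{\gamma,\sigma}$ weakly.
\item[(e)] $\displaystyle k_n \frac{x^2}{1+x^2} \, d\mu_n(x) \to d\sigma(x)$ weakly, and $\displaystyle k_n \int_\R \frac{x}{1+x^2} \, d\mu_n(x) \to \gamma$.
\end{enumerate}
\end{theorem}

Conditions (a), (b), (c), and (e) are equivalent by \cite[Theorem~6.3]{BP99}, which we quote, as does \cite{AW14}. The contribution of \cite{AW14} is the equivalence of (c) and (d), established there for all non-zero positive measures of total mass at most one. We prove it in the same generality.

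In \cite{AW14}, the implication (c)$\Rightarrow$(d) is first obtained under a variance bound from the Chernoff product formula, and the bound is then removed by truncation. The converse requires tightness of the intermediate powers $\mu_n^{\rhd j}$, $j \leq k_n$, and separate estimates for the two Nevanlinna parameters of $\mu_n$. It also uses the theorem of Belinschi \cite[Proposition~3.8]{Bel05} that a monotone convolution semigroup is determined by its value at time one. (For general non-elliptic semigroups, this uniqueness is derived from the theory of holomorphic models; see \cite[Section~2.5]{CDG}.) Later work treats exponentially bounded operator-valued distributions \cite{AW16}, and the analog of (c)$\Rightarrow$(d) for tree convolutions \cite{DJW}.

The work closest to ours is that of Soong and Hasebe \cite{SH26}, who prove that every weak limit of powers $\mu_n^{\rhd k_n}$ is $\rhd$-infinitely divisible. They also point out and fill a gap in the proof of the tightness lemma of \cite{AW14}. Their main step is to apply the Schwarz--Pick lemma to $g_n - \id$ at consecutive points of an orbit and to multiply the resulting estimates, which bounds $k_n \abs{g_n(iy) - iy}$ for large $y$. They do not address the convergence of $k_n(g_n - \id)$, which is the issue in Theorem~\ref{Thm:Functions}.

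Our proof of (d)$\Rightarrow$(c) rests on a sharper form of their estimate: if $\lambda(g) = 1$, then for all $z \in \Cp$,
\begin{equation}
\label{Eq:Intro}
\abs{g^{\circ k}(z) - z - k (g(z) - z)} \leq k \abs{g(z) - z} \left( \frac{\im g^{\circ k}(z)}{\im z} - 1 \right).
\end{equation}
It follows at once when the Schwarz--Pick lemma is applied to $g^{\circ j} - \id$ instead of $g - \id$. Used at one point, \eqref{Eq:Intro} shows that the sequence $k_n(g_n - \id)$ is precompact. Used along the orbits of the limit map, it shows that this sequence has only one limit point, and this is what replaces Belinschi's theorem. The implication (c)$\Rightarrow$(d) is the usual convergence proof for Euler's method, carried out in the hyperbolic metric; product formulas of this kind for holomorphic maps go back to Reich and Shoikhet \cite{RS98}.

Section~\ref{Sec:Prelim} fixes the notation and states the classical facts that we use. Section~\ref{Sec:Proof} contains the proofs of both theorems.

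\section{Preliminaries}
\label{Sec:Prelim}

\subsection{Transforms and limit laws}

All measures below are finite positive Borel measures on $\R$. For a non-zero measure $\mu$ and $z \in \Cp$, set
\[
F_\mu(z) = \left( \int_\R \frac{d\mu(x)}{z - x} \right)^{-1}, \qquad E_\mu(z) = \frac{z}{\mu(\R)} - F_\mu(z).
\]
The next lemma collects standard facts. Part (a) is the Nevanlinna representation, and part (b) is Montel's theorem. For probability measures, (c) and (d) can be found in \cite[Section~5]{BV93} and \cite[Section~2]{Maa92}; the general case follows by normalizing.

\begin{lemma}
\label{Lemma:Standard}
$ $
\begin{enumerate}
\item[(a)] The elements of $\cP$ are exactly the functions
\[
f(z) = a z - \gamma + \int_\R \frac{1 + xz}{x - z} \, d\sigma(x)
\]
with $a \geq 0$, $\gamma \in \R$, and $\sigma$ a measure. These data are unique, $a = \lambda(f)$, and $f(z)/z \to \lambda(f)$ as $z \to \infty$ non-tangentially. Consequently $\lambda(f \circ g) = \lambda(f) \lambda(g)$ for $f, g \in \cF$.
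\item[(b)] A sequence in $\cP$ which is bounded at one point has a subsequence converging to an element of $\cP$. In particular, pointwise convergence in $\cP$ is uniform on compact sets.
\item[(c)] The map $\mu \mapsto F_\mu$ is a bijection from the non-zero measures of mass at most one onto $\cF$, and $\lambda(F_\mu) = 1/\mu(\R)$.
\item[(d)] For such measures, $\mu_n \to \mu$ weakly if and only if $\mu_n(\R) \to \mu(\R)$ and $F_{\mu_n} \to F_\mu$. The last condition may be replaced by $E_{\mu_n} \to E_\mu$.
\end{enumerate}
\end{lemma}

The Boolean and monotone convolutions of non-zero measures $\mu, \nu$ of mass at most one are the measures of mass $\mu(\R) \nu(\R)$ with
\[
E_{\mu \uplus \nu} = E_\mu + E_\nu, \qquad F_{\mu \rhd \nu} = F_\mu \circ F_\nu.
\]
For $0 < m \leq 1$, $\gamma \in \R$, and a measure $\sigma$, let $\nu_\uplus^{m,\gamma,\sigma}$ be the measure of mass $m$ whose $E$-transform is
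\[
E^{\gamma,\sigma}(z) = \gamma + \int_\R \frac{1 + xz}{z - x} \, d\sigma(x),
\]
and let $\nu_\uplus^{\gamma,\sigma} = \nu_\uplus^{1,\gamma,\sigma}$. The classical and free laws enter only through the quoted result of \cite{BP99}. The law $\nu_\boxplus^{\gamma,\sigma}$ is the probability measure $\nu$ whose Voiculescu transform $F_\nu^{-1}(z) - z$ equals $E^{\gamma,\sigma}(z)$, and $\nu_\ast^{\gamma,\sigma}$ has the characteristic function
\[
\exp \left( i \gamma t + \int_\R \left( e^{itx} - 1 - \frac{itx}{1 + x^2} \right) \frac{1 + x^2}{x^2} \, d\sigma(x) \right),
\]
the integrand being $-t^2/2$ at $x = 0$.

\subsection{Semigroups and their generators}
\label{Sec:Semigroups}

The monotone limit laws are defined by means of the following result of Berkson and Porta \cite[Theorem~2.6]{BeP78}.

\begin{proposition}
\label{Prop:Flow}
Let $\Phi \in \cP$. For each $z \in \Cp$, the problem
\[
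\partial_t F_t(z) = \Phi(F_t(z)), \qquad F_0(z) = z
\]
has a unique solution in $\Cp$, defined for all $t \geq 0$. This solution is analytic in $z$ and jointly continuous in $(t,z)$, and $F_s \circ F_t = F_{s+t}$.
\end{proposition}

Integrating the equation, we see that
\begin{equation}
\label{Eq:Generator}
k (F_{1/k} - \id) = k \int_0^{1/k} \Phi \circ F_t \, dt \to \Phi \qquad \text{as } k \to \infty.
\end{equation}

\begin{lemma}
\label{Lemma:Mass}
Each $F_t$ lies in $\cF$, and $\lambda(F_1) = e^{\lambda(\Phi)}$.
\end{lemma}

\begin{proof}
From $\partial_t \im F_t \geq \lambda(\Phi) \im F_t$ we get $\lambda(F_t) \geq e^{t \lambda(\Phi)} \geq 1$. Write $\lambda(F_1) = e^b$. Then $\lambda(F_{1/k}) = e^{b/k} \geq 1 + b/k$, so $k \im (F_{1/k}(z) - z) \geq b \im z$. By \eqref{Eq:Generator}, $\lambda(\Phi) \geq b$.
\end{proof}

\begin{definition}
\label{Defn:Monotone}
For $m, \gamma, \sigma$ as above, let $\{F_t\}$ be the semigroup generated by
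\[
\Phi^{m,\gamma,\sigma}(z) = - (\log m) z - E^{\gamma,\sigma}(z).
\]
We denote by $\nu_\rhd^{m,\gamma,\sigma}$ the measure $\nu$ with $F_\nu = F_1$; its mass is $m$ by Lemma~\ref{Lemma:Mass}. We put $\nu_\rhd^{\gamma,\sigma} = \nu_\rhd^{1,\gamma,\sigma}$.
\end{definition}

\subsection{The Schwarz--Pick lemma}

Let $d$ be the hyperbolic distance on $\Cp$, with length element $\abs{dz}/\im z$. It is invariant under dilations, $d(i, ir) = \log r$ for $r \geq 1$, and
\begin{equation}
\label{Eq:Metric}
\log \frac{\im w}{\im z} \leq d(z,w) \leq \frac{\abs{z - w}}{\min(\im z, \im w)}.
\end{equation}
The Schwarz--Pick lemma says that analytic self-maps of $\Cp$ do not increase $d$. An equivalent form is
\begin{equation}
\label{Eq:Pick}
\abs{h(z) - h(w)} \leq \abs{z - w} \sqrt{\frac{\im h(z)}{\im z} \cdot \frac{\im h(w)}{\im w}}, \qquad z, w \in \Cp.
\end{equation}
This holds for all $h \in \cP$, since such an $h$ is either a self-map of $\Cp$ or a real constant.

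\section{Limit theorems for monotone convolution}
\label{Sec:Proof}

Throughout this section $g_n \in \cF$, the positive integers $k_n$ tend to infinity, and
\[
H_n = g_n^{\circ k_n} \in \cF, \qquad \Phi_n = k_n (g_n - \id) \in \cP.
\]
We start with the forward direction.

\begin{proposition}
\label{Prop:Forward}
If $\Phi_n \to \Phi$ and $\Phi$ generates $\{F_t\}$, then $H_n \to F_1$.
\end{proposition}

\begin{proof}
Fix $z \in \Cp$, and consider the compact set $K = \{F_t(z) : 0 \leq t \leq 1\}$. By the hypothesis and \eqref{Eq:Generator}, $k_n (g_n - F_{1/k_n}) \to 0$ uniformly on $K$. On $K$, both $g_n$ and $F_{1/k_n}$ have imaginary part at least $\im z$, so by \eqref{Eq:Metric}
\[
\eps_n := \sup_{w \in K} d\bigl(g_n(w), F_{1/k_n}(w)\bigr) = o(1/k_n).
\]
Let $w_j = F_{j/k_n}(z)$. For $0 \leq j < k_n$ we have $w_j \in K$, and since $g_n$ does not increase $d$,
\[
d\bigl(g_n^{\circ (j+1)}(z), w_{j+1}\bigr)
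\leq d\bigl(g_n^{\circ (j+1)}(z), g_n(w_j)\bigr) + \eps_n
\leq d\bigl(g_n^{\circ j}(z), w_j\bigr) + \eps_n.
\]
Hence $d(H_n(z), F_1(z)) \leq k_n \eps_n \to 0$. Pointwise convergence is enough by Lemma~\ref{Lemma:Standard}(b).
\end{proof}

For the converse, we attach to each $f \in \cF$ the non-negative function
\[
\Delta_f(z) = \frac{\im f(z)}{\lambda(f) \im z} - 1.
\]
Since $1 + \Delta_{f \circ g}(z) = \bigl(1 + \Delta_f(g(z))\bigr) \bigl(1 + \Delta_g(z)\bigr)$, we have
\begin{equation}
\label{Eq:Monotone}
\Delta_g(z) \leq \Delta_{f \circ g}(z), \qquad \Delta_f(g(z)) \leq \Delta_{f \circ g}(z).
\end{equation}
For probability measures, every $\lambda(\cdot)$ in Lemmas~\ref{Lemma:Key} and~\ref{Lemma:Orbit} and Proposition~\ref{Prop:Converse} equals one, and so do the constants $\alpha$, $c_n$, and $c$. The first lemma then reduces to \eqref{Eq:Intro}; compare \cite[Section~3, Step~1]{SH26}.

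\begin{lemma}
\label{Lemma:Key}
Let $g \in \cF$, $\alpha = \lambda(g)$, $H = g^{\circ k}$, and $s = 1 + \alpha + \cdots + \alpha^{k-1}$. Then for all $z \in \Cp$,
\[
\abs{H(z) - z - s (g(z) - z)} \leq s \abs{g(z) - z} \Delta_H(z).
\]
\end{lemma}

\begin{proof}
For $0 \leq j < k$, the function $h = g^{\circ j} - \alpha^j \id$ lies in $\cP$, and
\[
\frac{\im h(w)}{\im w} = \alpha^j \Delta_{g^{\circ j}}(w).
\]
By \eqref{Eq:Monotone}, this is at most $\alpha^j \Delta_H(z)$ both for $w = z$ and for $w = g(z)$. So \eqref{Eq:Pick}, applied to $h$ at these two points, gives
\[
\abs{g^{\circ (j+1)}(z) - g^{\circ j}(z) - \alpha^j (g(z) - z)} \leq \alpha^j \abs{g(z) - z} \Delta_H(z).
\]
Sum over $j$.
\end{proof}

This estimate is accurate where $\Delta$ is small, and every orbit visits such points. That fact is well known in iteration theory (see \cite{Pom79}, and the divergence rate in \cite{AB16}), and we include the short proof.

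\begin{lemma}
\label{Lemma:Orbit}
For every $F \in \cF$ and $z \in \Cp$, we have $\inf_{j \geq 0} \Delta_F(F^{\circ j}(z)) = 0$.
\end{lemma}

\begin{proof}
Call the infimum $\eps$, and let $\lambda = \lambda(F)$. Each step of the orbit multiplies the imaginary part by at least $\lambda (1 + \eps)$. By \eqref{Eq:Metric} and the Schwarz--Pick lemma, for any $w \in \Cp$ and $N \geq 1$,
\[
N \log \bigl(\lambda (1 + \eps)\bigr) \leq d\bigl(z, F^{\circ N}(z)\bigr) \leq 2 d(z,w) + N d(w, F(w)).
\]
Thus $\log (\lambda (1 + \eps)) \leq d(w, F(w))$. For $w = iy$ with $y \to \infty$, the right side equals $d(i, F(iy)/y)$ and tends to $d(i, i\lambda) = \log \lambda$. So $\eps = 0$.
\end{proof}

\begin{proposition}
\label{Prop:Converse}
Suppose that $H_n \to F \in \cF$ and $\lambda(H_n) \to \lambda(F)$. Then $\Phi_n$ converges to an element of $\cP$ which depends only on $F$, and not on the choice of $g_n$ and $k_n$.
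\end{proposition}

\begin{proof}
The hypotheses imply that $\Delta_{H_n} \to \Delta_F$ and that
\[
c_n := \frac{1}{k_n} \sum_{j=0}^{k_n - 1} \lambda(H_n)^{j/k_n} \to c := \int_0^1 \lambda(F)^t \, dt \geq 1.
\]
In this notation, Lemma~\ref{Lemma:Key} reads
\begin{equation}
\label{Eq:Key-n}
\abs{H_n - \id - c_n \Phi_n} \leq c_n \abs{\Phi_n} \Delta_{H_n}.
\end{equation}
Pick $z_0$ with $\Delta_F(z_0) < 1$. Since $c_n \abs{\Phi_n} (1 - \Delta_{H_n}) \leq \abs{H_n - \id}$, the sequence $\Phi_n(z_0)$ is bounded. By Lemma~\ref{Lemma:Standard}(b), every subsequence of $(\Phi_n)$ has a limit point in $\cP$.

Let $\Psi$ be such a limit point. From \eqref{Eq:Key-n},
\begin{equation}
\label{Eq:A}
\abs{F - \id - c \Psi} \leq c \abs{\Psi} \Delta_F.
\end{equation}
Moreover, $g_n$ commutes with $H_n$, and therefore
\[
\Phi_n(H_n(z)) = k_n \bigl( H_n(g_n(z)) - H_n(z) \bigr) = \Phi_n(z) \int_0^1 H_n' \left( z + \frac{t \Phi_n(z)}{k_n} \right) dt.
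\]
Along the subsequence defining $\Psi$, this identity tends to Julia's equation
\begin{equation}
\label{Eq:B}
\Psi(F(z)) = F'(z) \Psi(z).
\end{equation}

Conditions \eqref{Eq:A} and \eqref{Eq:B} do not involve $g_n$ or $k_n$, so it remains to show that at most one function in $\cP$ satisfies both. If $\Psi_1$ and $\Psi_2$ do, then by \eqref{Eq:A}
\[
\abs{\Psi_1 - \Psi_2} \leq \bigl( \abs{\Psi_1} + \abs{\Psi_2} \bigr) \Delta_F.
\]
Evaluate this at $F^{\circ j}(z)$. By \eqref{Eq:B} and the chain rule, passing from $z$ to $F^{\circ j}(z)$ multiplies $\Psi_1$ and $\Psi_2$ by the same factor $(F^{\circ j})'(z)$. The iterates of $F$ are non-constant, so for $z$ outside a countable set none of these factors vanishes. For such $z$ we cancel them and obtain
\[
\abs{\Psi_1(z) - \Psi_2(z)} \leq \bigl( \abs{\Psi_1(z)} + \abs{\Psi_2(z)} \bigr) \inf_{j \geq 0} \Delta_F(F^{\circ j}(z)) = 0
\]
by Lemma~\ref{Lemma:Orbit}. By continuity, $\Psi_1 = \Psi_2$.
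\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Functions}]
If $\Phi_n \to \Phi$, then $H_n \to F_1$ by Proposition~\ref{Prop:Forward}. Conversely, let $H_n \to F_1$. By Proposition~\ref{Prop:Converse}, $\Phi_n$ converges, and the limit is unchanged if we replace $g_n$ by $F_{1/k_n}$, whose $k_n$-th iterate is $F_1$. For that choice the limit is $\Phi$, by \eqref{Eq:Generator}.
\end{proof}

Translating this into the language of measures, we obtain \cite[Proposition~3.4]{AW14}.

\begin{proposition}
\label{Prop:Measures}
Let $\mu_n$ be non-zero measures of mass at most one, and let $0 < m \leq 1$. Then $\mu_n^{\uplus k_n} \to \nu_\uplus^{m,\gamma,\sigma}$ weakly if and only if $\mu_n^{\rhd k_n} \to \nu_\rhd^{m,\gamma,\sigma}$ weakly.
\end{proposition}

\begin{proof}
Put $m_n = \mu_n(\R)$ and $g_n = F_{\mu_n}$, and let $\{F_t\}$ be generated by $\Phi = \Phi^{m,\gamma,\sigma}$. Both convolution powers have mass $m_n^{k_n}$ and both proposed limits have mass $m$, so we may assume that $m_n^{k_n} \to m$. Then $\lambda(g_n)^{k_n} \to \lambda(F_1)$ and $k_n (1/m_n - 1) \to -\log m$. We have
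\[
\Phi_n(z) = k_n \left( \frac{1}{m_n} - 1 \right) z - E_{\mu_n^{\uplus k_n}}(z), \qquad H_n = F_{\mu_n^{\rhd k_n}}.
\]
So by Lemma~\ref{Lemma:Standard}(d), the Boolean convergence is equivalent to $\Phi_n \to \Phi$, and the monotone convergence is equivalent to $H_n \to F_1$. Now apply Theorem~\ref{Thm:Functions}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Proposition~\ref{Prop:Measures} with $m = 1$ shows that (c) is equivalent to (d), and \cite[Theorem~6.3]{BP99} shows that (c) is equivalent to (a), (b), and (e).
\end{proof}

\begin{remark}
Proposition~\ref{Prop:Converse} does not assume that $F$ belongs to a semigroup. Let $\mu_n$ and $\mu$ be any probability measures with $\mu_n^{\rhd k_n} \to \mu$ weakly. Then $\Phi_n$ converges to some $\Phi$, Proposition~\ref{Prop:Forward} gives $F_\mu = F_1$, and Lemma~\ref{Lemma:Mass} gives $\lambda(\Phi) = 0$. Thus $\mu = \nu_\rhd^{\gamma,\sigma}$ for some pair $(\gamma, \sigma)$, and this pair is unique by Theorem~\ref{Thm:Functions}. In particular $\mu$ is $\rhd$-infinitely divisible, which recovers \cite[Theorem~1.1]{SH26}. Taking $k_n = n$ and for $\mu_n$ an $n$-th root of a $\rhd$-infinitely divisible measure, we recover the embedding theorem of Belinschi \cite[Proposition~3.8]{Bel05} as well.
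\end{remark}

\end{document}
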